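\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Extension in big classes and optimal regularity]{On the extension of quasi-plurisubharmonic functions: big classes and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32Q15, 32C25}
\keywords{quasi-plurisubharmonic function, extension theorem, big class, non-K\"ahler locus, H\"older continuity}

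\begin{document}

\begin{abstract}
Let $V$ be an analytic subset of a compact complex manifold $X$ and let $\theta$ be a big real $(1,1)$-form. We prove that a $\theta$-plurisubharmonic function on $V$ extends to $X$ if and only if it extends to a neighborhood of the non-K\"ahler locus, and that an approximate extension there is enough. For a Hermitian form this locus is empty, and one recovers the theorem of Ning--Pang--Sun--Wang--Zhou. In that case we show that continuity and H\"older continuity can be preserved, even on singular spaces. From a submanifold one can preserve the maximum, or any H\"older exponent $\alpha\le1$, whereas a smooth function may have no $C^1$ extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold with a Hermitian metric $\omega$, and let $V$ be a nonempty proper analytic subset of $X$, possibly singular or reducible. Given a smooth real $(1,1)$-form $\theta$, not necessarily closed, we write $\PSH(X,\theta)$ and $\PSH(V,\theta)$ for the sets of $\theta$-plurisubharmonic ($\theta$-psh) functions, the constant $-\infty$ included. A \emph{K\"ahler potential} is a function $\not\equiv-\infty$ in $\PSH(X,\theta-\eps\omega)$ for some $\eps>0$, and $\theta$ is \emph{big} if there is one. We then put
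\begin{align*}
v_\theta&:=\sup\{u\in\PSH(X,\theta):u\le0\},\\
E&:=\{x\in X:\text{no K\"ahler potential is bounded near }x\}.
\end{align*}
For closed $\theta$, the set $E$ is the non-K\"ahler locus of \cite{Bou04}. If $\theta$ is Hermitian, then $E=\emptyset$ and $v_\theta=0$.

Coman--Guedj--Zeriahi \cite{CGZ13} asked whether $\PSH(V,\omega)=\PSH(X,\omega)|_V$ for a K\"ahler form $\omega$. We consider the following wider question.

\begin{prob}\label{prob}
For a big form $\theta$, which functions in $\PSH(V,\theta)$ extend to $X$? How regular can the extension be?
\end{prob}

The equality above was proved for Hodge classes in \cite{CGZ13} and for K\"ahler classes in the real N\'eron--Severi space in \cite{CGZ22}, in both cases with $\max_X\Phi<\max_V\varphi+\eps$ for the extension $\Phi$ of $\varphi$. Strictly $\omega$-psh functions on a submanifold were extended in \cite{CT14} when they have analytic singularities, in \cite{DRWXZ} when $e^\varphi$ is H\"older continuous, and in \cite{NWZ24} in the presence of a holomorphic retraction. Ning--Pang--Sun--Wang--Zhou \cite{NPSWZ} then proved the equality for all submanifolds of compact Hermitian manifolds. We compare with the first version of their preprint. A later version concerns compact reduced complex spaces, so we do not claim as new the mere existence of an extension for Hermitian forms on singular spaces. Without strict positivity the equality fails, see \cite{Mat13} and \cite[\S3]{CGZ22}. An $L^2$ approach with big line bundles in view was proposed in \cite{His12}.

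Our first theorem removes the positivity hypothesis. It says that the whole obstruction lies along $E$. Continuity always refers to maps with values in $[-\infty,+\infty)$.

\begin{thm}\label{thm:main}
Let $\theta$ be big and $\varphi\in\PSH(V,\theta)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $\Phi\in\PSH(X,\theta)$ with $\Phi|_V=\varphi$.
\item There is a $\theta$-psh function $u$ on a neighborhood $W$ of $E$ with $u=\varphi$ on $V\cap W$.
\item There is a $\theta$-psh function $u$ on a neighborhood of $E$, possibly $\equiv-\infty$, such that for every $\eps>0$
\[
|e^{\varphi}-e^{u}|\le\eps\, e^{v_\theta}\quad\text{on some neighborhood of $V\cap E$ in $V$.}
\]
\end{enumerate}
When they hold, $\Phi$ can be chosen smooth and strictly $\theta$-psh on $X\setminus(V\cup E)$, and continuous at every point of $V\setminus E$ at which $\varphi$ is continuous.
\end{thm}

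The main theorem of \cite{NPSWZ} is the existence statement in the case $E=\emptyset$. In general $\varphi\le v_\theta+C$ is necessary for extension but not sufficient (Example~\ref{ex:big}). Taking $u\equiv-\infty$ in (iii) shows that any improvement of this bound is sufficient.

\begin{thm}\label{thm:strict}
Let $\theta$ be big and $\varphi\in\PSH(V,\theta)$.
\begin{enumerate}[(a)]
\item Suppose that for every $m$ one has $\varphi\le v_\theta-m$ near $V\cap E$. Then $\varphi$ extends to $X$. This applies if $V\cap E=\emptyset$, or if $\theta\ge0$ and $\varphi=-\infty$ on $V\cap E$.
\item Suppose that $\varphi\in\PSH(V,\theta-\eps\omega)$ for some $\eps>0$. Then $\varphi$ is the restriction of a K\"ahler potential if and only if it is bounded above by the restriction of a K\"ahler potential.
\end{enumerate}
\end{thm}

The next two theorems concern the second part of Problem~\ref{prob} for Hermitian forms. Neither assumes that $\varphi$ is strictly $\omega$-psh.

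\begin{thm}\label{thm:space}
Let $X$ be a compact reduced complex space with a Hermitian form $\omega$, let $V\subset X$ be a nonempty proper analytic subset, and let $\varphi\in\PSH(V,\omega)$.
\begin{enumerate}[(a)]
\item There is an $\omega$-psh extension of $\varphi$ which is continuous on $X\setminus V$ and at every point of $V$ at which $\varphi$ is continuous, and which is smooth and strictly $\omega$-psh on $X_{\rm reg}\setminus V$.
\item If $\varphi$ is H\"older continuous, it has a H\"older continuous $\omega$-psh extension.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:optimal}
Let $V$ be a closed complex submanifold of a compact Hermitian manifold $(X,\omega)$ and let $\varphi\in\PSH(V,\omega)$.
\begin{enumerate}[(a)]
\item There is an $\omega$-psh extension $\Phi$ with $\max_X\Phi=\max_V\varphi$. It can be taken continuous if $\varphi$ is.
\item If $\varphi\in C^\alpha(V)$ with $0<\alpha\le1$, there is an $\omega$-psh extension in $C^\alpha(X)$. More precisely, there is $M_0=M_0(X,\omega,V)$ such that, if $M\ge M_0$ and $e^{M\varphi}\in C^\alpha(V)$, there is an $\omega$-psh extension $\Phi$ with
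\[
\|e^{M\Phi}\|_{C^\alpha(X)}\le C\,\|e^{M\varphi}\|_{C^\alpha(V)},\qquad C=C(X,\omega,V,M,\alpha).
\]
\end{enumerate}
\end{thm}

Here the case $\alpha=1$ means Lipschitz continuity. Part (b) is optimal in two respects: a smooth $\varphi$ may have no continuously differentiable extension (Example~\ref{ex:C1}), and on a singular $V$ a Lipschitz $\varphi$ may have no Lipschitz extension (Example~\ref{ex:lines}). The metric in Example~\ref{ex:C1} is not closed. We do not know whether smoothness can be preserved when $\omega$ is K\"ahler.

\begin{rem}
As in \cite{CGZ13,NPSWZ}, the extension in Theorem~\ref{thm:main} is the limit of a sequence of global functions, each dominated by the previous one. The new ingredient is Lemma~\ref{lem:envelope}, which also controls each step from below. Its proof is the bump argument of Perron's method (compare \cite{Ish87}), and it needs no regularization on $V$. A localization at the non-K\"ahler locus was found by Qin \cite{Qin26} for a different problem, that of smooth approximation; the gluing with a K\"ahler potential at the start of the proof of Theorem~\ref{thm:main} is used there too. The patching in Section~\ref{sec:patch} descends from \cite{Ri68,CT14,DRWXZ}. There we replace a maximum by the logarithm of a sum, which creates the positivity that $\varphi$ lacks.
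\end{rem}

\section{Preliminaries}\label{sec:prelim}

We normalize $\ddc=i\partial\bar\partial$ and view real $(1,1)$-forms as Hermitian forms, so that $\omega_0:=\ddc|x|^2$ is the Euclidean metric. On a reduced complex space, smooth forms and H\"older functions are defined through local embeddings. An upper semicontinuous (usc) function $u$ is \emph{$\theta$-psh} if, for every holomorphic disc $\gamma$, either $u\circ\gamma\equiv-\infty$ or $u\circ\gamma$ is quasi-subharmonic with $\gamma^*\theta+\ddc(u\circ\gamma)\ge0$. All inequalities involving $\ddc u$ are meant in this sense. On manifolds this is the usual notion. The same is true on singular spaces when $\theta$ has local potentials, by the next theorem.

\begin{thm}[{\cite[Theorem 5.3.1]{FN80}}]\label{thm:FN}
An usc function on a reduced complex space which is subharmonic or $\equiv-\infty$ along every holomorphic disc is, in local embeddings, locally the restriction of a psh function.
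\end{thm}

Three elementary facts will be used throughout.

\begin{enumerate}[(F1)]
\item Maxima, convex combinations and decreasing limits of $\theta$-psh functions are $\theta$-psh. Let $\psi$ be $\theta$-psh on $X$ and continuous near the boundary of an open set $D$, and let $b$ be $\theta$-psh near $\overline D$ with $b<\psi$ on $\partial D$. Then the \emph{gluing} of $b$ and $\psi$ over $D$, equal to $\max\{b,\psi\}$ on $D$ and to $\psi$ elsewhere, is $\theta$-psh.
\item Let $M>0$ and $c=M^{-1}\log(e^{Ma}+e^{Mb})$. If $a,b$ are $\theta$-psh, so is $c$. If $a,b$ are continuous, $b$ is finite, $\theta+\ddc a\ge\lambda_a\omega$ and $\theta+\ddc b\ge\lambda_b\omega$ with $\lambda_a,\lambda_b$ continuous real functions, then
\[
\theta+\ddc c\ge\frac{e^{Ma}\lambda_a+e^{Mb}\lambda_b}{e^{Ma}+e^{Mb}}\,\omega .
\]
(Restrict to a disc, regularize and differentiate.)
\item Let $\mathcal F$ be a family of continuous real functions on a compact set, stable under maxima. If $\chi$ is usc and $\chi<\sup\mathcal F$ everywhere, then $\chi<\psi$ everywhere for some $\psi\in\mathcal F$.
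\end{enumerate}

We also need the regularization theorems of Demailly and Richberg.

\begin{thm}[{\cite{De92}, \cite[Theorem 3.2]{DP04}}]\label{thm:dem}
Let $u\not\equiv-\infty$ be $\theta$-psh on a compact connected Hermitian manifold $(X,\omega)$. There are $\delta_j\searrow0$ and $(\theta+\delta_j\omega)$-psh functions $u_j\searrow u$ such that $u_j$ is smooth outside an analytic set and has logarithmic poles along it.
\end{thm}

\begin{thm}[{\cite{Ri68}, see also \cite{De92}}]\label{thm:rich}
Let $u$ be a finite continuous strictly $\theta$-psh function on a complex manifold, and let $\lambda>0$ be continuous. There is a smooth strictly $\theta$-psh function $\tilde u$ with $u\le\tilde u\le u+\lambda$.
\end{thm}

Let $X$ be a manifold and $\theta$ a big form. By Theorem~\ref{thm:dem}, $E$ is the intersection of the pole sets of the K\"ahler potentials with logarithmic poles, and every K\"ahler potential equals $-\infty$ on $E$. Finitely many of these analytic sets already have intersection $E$. Taking a maximum and rescaling $\omega$, we get a continuous $\rho\colon X\to[-\infty,0]$ with $\{\rho=-\infty\}=E$ and $\theta+\ddc\rho\ge\omega$. The following lemma is well known.

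\begin{lem}\label{lem:P}
For $a\in C^0(X,\mathbb R)$, the function $P(a):=\sup\{u\in\PSH(X,\theta):u\le a\}$ is $\theta$-psh, finite and continuous on $X\setminus E$, and $v_\theta+\min a\le P(a)\le v_\theta+\max a$.
\end{lem}

\begin{proof}
The usc regularization of $P(a)$ is a competitor, so $P(a)$ is $\theta$-psh. The bounds are clear, and $v_\theta\ge\rho$. Hence the approximants $u_j$ of $P(a)$ from Theorem~\ref{thm:dem} are smooth off $E$. Fix $0<t<1$. For large $j$ we have $\delta_j\le t$ and $u_j\le a+t$, so $(1-t)u_j+t(\rho+\min a-1)$ is a competitor. It is continuous off $E$ and at least $(1-t)P(a)+t(\rho+\min a-1)$. Letting $t\to0$, we see that $P(a)$ is lower semicontinuous off $E$.
\end{proof}

Replace $\rho$ by $(1+c)\rho$ with $c>0$ small and rescale $\omega$ again. Then also $\rho\le v_\theta+c'\rho$ with $c'>0$. We can now treat two settings together:
\begin{enumerate}[(A)]
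\item $X$ is a manifold, $\theta$ is big and $v:=v_\theta$;
\item $X$ is a compact reduced space, $\theta=\omega$, $E:=\emptyset$ and $v:=\rho:=0$.
\end{enumerate}
In both, $v$ and $\rho$ are finite and continuous on $\Omega:=X\setminus E$, and
\begin{equation}\label{eq:setting}
\rho\le v\le0,\qquad\theta+\ddc\rho\ge\omega,\qquad(\rho-v)(x)\to-\infty\ \text{ as }\Omega\ni x\to E.
\end{equation}

Finally, cover $X$ by finitely many open sets $U_i'\Subset U_i$ such that a neighborhood of $\overline{U_i}$ embeds in some $\C^n$ and carries a tuple $f_i$ of generators of the ideal of $V$. We take $f_i=1$ if $\overline{U_i}\cap V=\emptyset$. Choose $\Lambda\ge1$ with $|f_i|\le\Lambda|f_k|$ on $U_i\cap U_k$. Choose smooth functions $\tau_i$ and a number $M_0\ge1$ with
\[
-\log2\Lambda\le\tau_i\le0,\quad\tau_i=0\text{ on }U_i',\quad\tau_i=-\log2\Lambda\text{ near }X\setminus U_i,\quad\ddc\tau_i\ge-\tfrac12M_0\omega .
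\]
Put $F(x):=M_0^{-1}\max_{i:\,x\in U_i}(\tau_i+\log|f_i|)(x)-C$. Near a point of $\partial U_i\cap U_k'$ the $i$-th term is at most the $k$-th. So, for large $C$,
\begin{equation}\label{eq:F}
F\colon X\to[-\infty,0]\text{ is continuous},\qquad\{F=-\infty\}=V,\qquad\ddc F\ge-\tfrac12\omega .
\end{equation}

\section{Dominated envelope lemma}

This section contains the main step, valid in both settings (A) and (B). Let $\mathcal C$ be the set of $\psi\in\PSH(X,\theta)$ that are continuous on $\Omega$ and satisfy $v-C\le\psi\le v+C$ for some constant $C$.

\begin{lem}\label{lem:envelope}
Let $G\in\mathcal C$ and $h\in C^0(V,\mathbb R)$, and let $\varphi\in\PSH(V,\theta)$ satisfy $\varphi\le\min\{G,h\}$ on $V$. Put
\[
\mathcal F:=\{\psi\in\mathcal C:\psi\le G\text{ on }X,\ \psi\le h\text{ on }V\},\qquad g:=\sup\mathcal F .
\]
Then $g=G$ on $\Omega\setminus V$ and $g\ge\varphi$ on $V\cap\Omega$.
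\end{lem}

\begin{proof}
Choose $C_0$ with $v-C_0\in\mathcal F$. The family $\mathcal F$ is stable under maxima, and $g$ is finite and lower semicontinuous on $\Omega$. For $0<t<1$, the function
\[
\max\{(1-t)G+t(\rho+F-C_0),\ v-C_0\}
\]
belongs to $\mathcal F$ by \eqref{eq:setting} and \eqref{eq:F}. Letting $t\to0$ gives $g=G$ on $\Omega\setminus V$.

For the second assertion we may replace $\varphi$ by $\max\{\varphi,v-C_0\}$. Put
\[
\varphi_t:=(1-t)\varphi+t(\rho-C_0).
\]
This function is $(\theta-t\omega)$-psh on $V$, and $\varphi_t\le\min\{G,h\}$. It suffices to show that $\varphi_t\le g$ on $V\cap\Omega$. Suppose not. The function $\varphi_t-g$ is usc on $V\cap\Omega$ and at most $t(\rho-v)+C$. By \eqref{eq:setting} it attains a maximum $m>0$ at some $p\in V\cap\Omega$.

Embed a neighborhood of $p$ in $\Omega$ into $\C^n$, with $p=0$, and extend $\theta$ and $\omega$ smoothly, with $\omega>0$. Let $q$ be the Hermitian quadratic form with $\ddc q=(\theta-\frac t2\omega)(0)$. For some $c>0$ we have, near $0$,
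\[
\theta-t\omega\le\ddc q\le\theta-c\,\omega_0 .
\]
So $\varphi_t+q$ is psh on $V$ near $0$. By Theorem~\ref{thm:FN} and convolution, there are smooth psh functions $u_j$ near a small closed ball $\overline B=\{|x|\le r\}$ which decrease to $\varphi_t+q$ on $V\cap\overline B$. Let $\kappa:=\frac12\min\{m,cr^2\}$ and
\[
b_j:=u_j-q-c|x|^2-m+\kappa .
\]
These functions are $\theta$-psh. Their limit $\varphi_t-c|x|^2-m+\kappa$ is less than $\min\{G,h\}$ on $V\cap\overline B$ and less than $g$ on $V\cap\partial B$. By compactness and lower semicontinuity, some $b=b_j$ satisfies both strict inequalities.

Choose an open neighborhood $N$ of $V\cap\overline B$ in $X$ with $b<G$ on $\overline N$, and put $D:=N\cap B$. A point of $\partial D$ lies either in $V\cap\partial B$, or in $\overline N\setminus V$, where $g=G$. Thus $b<g$ on $\partial D$. By (F3) there is $\psi\in\mathcal F$ with $b<\psi$ on $\partial D$. The gluing of $b$ and $\psi$ over $D$ belongs to $\mathcal F$. Therefore
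\[
g(p)\ge b(p)\ge\varphi_t(p)-m+\kappa=g(p)+\kappa,
\]
which is absurd.
\end{proof}

\section{Local H\"older extension}

In this section $V$ is an analytic set near $0\in\C^n$, with $0\in V$, and $\theta$ is a smooth real $(1,1)$-form near $0$. We construct local extensions whose loss of positivity tends to zero at a polynomial rate along $V$.

Let $r$ be a holomorphic map from an open set to $V$. For a tangent vector $\xi$ at $x$, put $\zeta:=\xi-dr(\xi)$. If $|x-r(x)|\le\eps\le1$, then
\begin{equation}\label{eq:retr}
\begin{split}
(\theta-r^*\theta)(\xi)&\ge-C\eps|\xi|^2-C|\xi||\zeta|-C|\zeta|^2\\
&\ge-C_*\eps|\xi|^2-C_*\eps^{-1}|\zeta|^2,
\end{split}
\end{equation}
where $C_*$ depends only on $\theta$. Note also that $\varphi\circ r$ is $r^*\theta$-psh for every $\varphi\in\PSH(V,\theta)$.

\begin{lem}\label{lem:smooth}
Let $V=\{w=0\}$ in coordinates $x=(z,w)$, and let $\varphi\in\PSH(V,\theta)$. Then $u:=\varphi(z,0)+4C_*|w|$ satisfies $\theta+\ddc u\ge-C_*|w|\,\omega_0$ for $0<|w|\le1$.
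\end{lem}

\begin{proof}
Apply \eqref{eq:retr} with $r(z,w)=(z,0)$ and $\eps=|w|$, and use $(\ddc|w|)(\xi)\ge|\zeta|^2/(4|w|)$.
\end{proof}

Now let $V$ be arbitrary and let $\varphi\in\PSH(V,\theta)$ be $\alpha$-H\"older. Fix an $\alpha$-H\"older extension $\tilde\varphi$ of $\varphi$ to a neighborhood of $0$, with no positivity required. We use the \L ojasiewicz inequality \cite{Loj91}: on an analytic set, the norm of a holomorphic map is locally bounded below by a constant times a power of the distance to its zero set. Constants denoted by $C$ may depend on $\varphi$, but not on $\eps$.

\begin{lem}\label{lem:tube}
There are a ball $B$ about $0$ and $N\ge1/\alpha$ such that, for all small $\eps>0$, the set $T_\eps:=\{x\in B:d(x,V)<\eps^N\}$ carries a continuous function $H_\eps$ with
\[
|H_\eps-\tilde\varphi|\le C\eps,\qquad\theta+\ddc H_\eps\ge-C\eps\,\omega_0 .
\]
\end{lem}

\begin{proof}
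We argue by induction on $k=\dim_0V$. Choose holomorphic functions $e=(e_1,\dots,e_{n-k})$ vanishing on $V$, and linear coordinates $(z,w)\in\C^k\times\C^{n-k}$, such that $J:=\det(\partial e/\partial w)$ vanishes identically on no $k$-dimensional component of the germ $V$. Generic linear combinations of generators of the ideal of $V$ and generic coordinates will do. Let $Z$ be the union of $V\cap\{J=0\}$ and the components of dimension less than $k$. Then $\dim Z<k$.

\emph{Step 1: a retraction away from $Z$.} Let $y\in V\setminus Z$ be near $0$ and put $\delta:=|J(y)|$. The inverse of $\partial_we(y)$ has norm at most $C/\delta$. Hence there are $c,c'>0$, independent of $y$, such that for $|z-z(y)|<c'\delta^2$ the map
\[
w\longmapsto w-(\partial_we(y))^{-1}e(z,w)
\]
is a $\frac12$-contraction of the ball $|w-w(y)|\le c\delta$ into itself. Its fixed point $\gamma_y(z)$ is the only zero of $e(z,\cdot)$ in this ball. It is holomorphic in $z$, and $|\gamma_y(z)-w(y)|\le C|z-z(y)|/\delta$. The graph of $\gamma_y$ is a connected $k$-dimensional manifold containing the $k$-dimensional germ of $V$ at $y$. So it lies in $V$.

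Given $K\ge0$, put $N:=2K+1+1/\alpha$. Consider the open set of points $x=(z,w)$ such that $|x-y|<\eps^N$ for some $y\in V\setminus Z$ with $|J(y)|\ge\eps^K$. On it define $r(x):=(z,\gamma_y(z))$. For small $\eps$,
\[
|x-r(x)|\le C\eps^{N-K}\le\eps^{1/\alpha},
\]
and $\eps^{N-K}$ is much smaller than $c\,\eps^K$. By the uniqueness above, $r(x)$ does not depend on $y$, and $r$ is holomorphic. The Levi form of $|x-r(x)|^2$ is $|\zeta|^2$. So by \eqref{eq:retr} the function
\[
R_\eps:=\varphi\circ r+C_*\eps^{-1}|x-r(x)|^2
\]
satisfies the two required estimates. If $0\notin Z$, which includes the case $k=0$, we take $K=1$ and $H_\eps=R_\eps$.

\emph{Step 2: patching near $Z$.} Suppose $0\in Z$. The induction hypothesis gives functions $H^Z_\eps$ on $\{d(\cdot,Z)<\eps^{N_1}\}$ with the two required estimates. Let $f_Z$ be a tuple defining $Z$. After scaling $f_Z$ and shrinking $B$, there is $L\ge1$ such that
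\[
d(\cdot,Z)^L\le|f_Z|\le d(\cdot,Z)\le1\ \text{ near $\overline B$},\qquad|J|\ge d(\cdot,Z)^L\ \text{ on $V$ near $\overline B$}.
\]
Put $m:=LN_1+4$ and $K:=(m+1)L$. For small $\eps$, the function $R_\eps$ is then defined on $T_\eps\cap\{d(\cdot,Z)>\eps^m\}$. The psh function
\[
\ell:=\frac{\log|f_Z|}{|\log\eps|}+LN_1+2
\]
is bounded there, uniformly in $\eps$. Moreover $\ell\ge1$ where $d(\cdot,Z)\ge\frac12\eps^{N_1}$, and $\ell\le-1$ where $d(\cdot,Z)\le2\eps^m$.

Let $C_1\eps$ bound both $|R_\eps-\tilde\varphi|$ and $|H_\eps^Z-\tilde\varphi|$. On $T_\eps$ define
\[
H_\eps:=\max\{H^Z_\eps,\ R_\eps+2C_1\eps\ell\},
\]
where the first entry is omitted if $d(\cdot,Z)\ge\eps^{N_1}$ and the second if $d(\cdot,Z)\le\eps^m$. Near the boundary of its domain, each entry is dominated by the other. So $H_\eps$ is continuous and satisfies both estimates.
\end{proof}

\begin{prop}\label{prop:local}
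Let $f$ be a tuple of generators of the ideal of $V$. There is $\beta>0$ such that, near $0$, $\varphi$ is the restriction of a $\beta$-H\"older function $u$ with $\theta+\ddc u\ge-C|f|^\beta\omega_0$ outside $V$.
\end{prop}

\begin{proof}
Write $d=d(\cdot,V)$. We may assume $d^L\le|f|\le d\le1$ near $0$, with $L\ge1$. Convolve $H_\eps$ at the scale $\frac12\eps^N$ and shrink $B$. We get smooth functions, still called $H_\eps$, on $\{d<\frac12\eps^N\}$ with
\[
|H_\eps-\tilde\varphi|\le C_0\eps,\qquad\theta+\ddc H_\eps\ge-C\eps\,\omega_0,\qquad|\nabla H_\eps|\le C\eps^{-N}.
\]
Put $\gamma:=1/(L(N+1))$ and $t:=|f|^\gamma$. Then $d\le t^{N+1}$, so $H_\eps$ is defined on $\{t<8\eps\}$ for small $\eps$. For $\eps_j=2^{-j}$ and $j\ge j_0$, set
\[
u_j:=H_{\eps_j}+10\,C_0\,\eps_j\Big(1+\log\frac t{\eps_j}\Big)\quad\text{on }\{0<t<8\eps_j\}.
\]
Shrink $B$ so that $t<\eps_{j_0}$ on it. On $B\setminus V$ let $u$ be the maximum of those $u_j$ that are defined, and put $u=\varphi$ on $V$.

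With $s:=\eps_j/t$ we have
\[
\Big|\frac{u_j-\tilde\varphi}{C_0t}-10\,s(1-\log s)\Big|\le s .
\]
So the quotient $(u_j-\tilde\varphi)/(C_0t)$ is greater than $7$ if $\frac12\le s\le1$, and less than $7$ if $s\le\frac14$ or $s\ge4$. At each point some $j$ has $\frac12\le s\le1$. Thus $u$ is locally the maximum of finitely many $u_j$ with $\eps_j$ comparable to $t$. Since $\log t$ is psh, we get on $B\setminus V$
\[
\theta+\ddc u\ge-Ct\,\omega_0,\qquad|u-\tilde\varphi|\le Cd^\gamma,\qquad|\nabla u|\le C\big(t^{-N}+|f|^{-1}\big)\le Cd^{-L}.
\]
Let $\delta=|x-x'|$ be small. If $d(x)\le\delta^{1/(2L)}$, the second estimate gives $|u(x)-u(x')|\le C\delta^{\gamma/(2L)}$, because $\gamma\le\alpha$. Otherwise the third gives $|u(x)-u(x')|\le C\delta^{1/2}$. So $\beta=\gamma/(2L)$ works.
\end{proof}

\section{Global patching with H\"older control}\label{sec:patch}

We now show that a loss of positivity of order $|f|^\beta$ can be absorbed while patching, at no cost in the exponent. We work in setting (B), with $U_i,f_i,\tau_i,\Lambda,M_0$ as in Section~\ref{sec:prelim}.

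\begin{lem}\label{lem:patch}
Let $0<\beta\le1$, $M\ge M_0$, $Q\ge1$ and $\varphi\in\PSH(V,\omega)$. Suppose that $u_i\colon U_i\to[-\infty,+\infty)$ satisfy $u_i=\varphi$ on $V\cap U_i$ and
\begin{itemize}
\item $\|e^{Mu_i}\|_{C^\beta(U_i)}\le Q$;
\item $|e^{Mu_i}-e^{Mu_k}|\le Q|f_k|^\beta$ on $U_i\cap U_k$;
\item $\omega+\ddc u_i\ge-Q|f_i|^\beta\omega$ on $U_i\setminus V$.
\end{itemize}
Then $\varphi$ has an extension $\Phi\in\PSH(X,\omega)$ which is finite on $X\setminus V$, and $\|e^{M\Phi}\|_{C^\beta(X)}$ is bounded in terms of $Q$, $\beta$ and the covering data.
\end{lem}

\begin{proof}
Put $A:=4\Lambda Q^2$ and
\[
\Phi_i:=\frac1M\log\big(e^{Mu_i}+Ae^{\tau_i}|f_i|^\beta\big).
\]
The function $b_i:=M^{-1}(\log A+\tau_i+\beta\log|f_i|)$ satisfies $\omega+\ddc b_i\ge\frac12\omega$. Moreover,
\[
\tfrac12e^{Mb_i}\ge Q^2|f_i|^\beta\ge Q|f_i|^\beta e^{Mu_i}.
\]
By (F2), $\Phi_i$ is $\omega$-psh on $U_i\setminus V$. It is continuous on $U_i$ and equals $\varphi$ on $V$. A holomorphic disc either lies in $V$ or meets $V$ in a discrete set, which is removable. So $\Phi_i$ is $\omega$-psh on $U_i$.

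Near a point of $\partial U_i\cap U_k'$ we have $e^{\tau_i}|f_i|^\beta\le\frac12|f_k|^\beta$ and $\tau_k=0$. Hence
\[
e^{M\Phi_k}-e^{M\Phi_i}\ge\big(\tfrac12A-Q\big)|f_k|^\beta\ge0
\]
there. So $\Phi(x):=\max_{i:\,x\in U_i}\Phi_i(x)$ is locally the maximum of a fixed set of the $\Phi_i$, on neighborhoods that depend only on the covering data. All the assertions follow.
\end{proof}

\section{Proof of the main theorems}

We fix some notation. Let $h_k>\varphi$ be continuous real functions on $V$ decreasing to $\varphi$. For a metric $d$ inducing the topology of $X$, put
\[
\hat\varphi(x):=\max\{\varphi(y):y\in V,\ d(x,y)=d(x,V)\}.
\]
This is an usc extension of $\varphi$, continuous at each point of $V$ at which $\varphi$ is continuous. Let $K_k\supset L_k$ be increasing sequences of compact subsets of $\Omega$ and $\Omega\setminus V$ respectively, whose interiors exhaust these open sets. For $G\in\mathcal C$, define the usc function
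\[
\chi_k(G):=G\ \text{ on }L_k,\qquad\chi_k(G):=\min\{G,\hat\varphi\}\ \text{ on }K_k\setminus L_k .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:space}(a)]
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii). We assume (iii), which is vacuous in setting (B), and construct $\Phi$.

\emph{Step 1: the first function.} Let $W_0$ be a small neighborhood of $E$. For large $C$ we have $u<\rho+C$ on $\partial W_0$, and the gluing of $u$ and $\rho+C$ over $W_0$ is $\theta$-psh on $X$. Hence $u\le v+C'$ near $E$. By (iii) and the continuity of $v$ on $\Omega$, also $\varphi\le v+C'$ on $V$ after increasing $C'$. Put $G_0:=v+C'$.

\emph{Step 2: the induction.} Let $\eta_k:=2^{-k}$. We construct $G_k\in\mathcal C$ such that
\begin{align}
&\varphi\le G_k\ \text{ on }V,\qquad u\le G_k\ \text{ near }E,\label{eq:G1}\\
&G_{k+1}\le G_k+3\eta_k\ \text{ on }X,\qquad G_{k+1}\le h_k+4\eta_k\ \text{ on }V,\label{eq:G2}\\
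&G_{k+1}\ge\chi_k(G_k)\ \text{ on }K_k.\label{eq:G3}
\end{align}
If $E\ne\emptyset$, we also require $G_k=P(a_k)$ for a continuous function $a_k$. This holds for $k=0$.

Suppose $G_k$ is given. Choose $m$ with $v-m\le G_k$ on $X$ and $v-m\le h_k$ on $V$, and put
\[
\varphi':=\max\{\varphi,v-m\},\qquad u':=\max\{u,v-m\}.
\]
If $|e^\varphi-e^u|\le\eps e^v$, then $e^{\varphi'}\le(1+\eps e^m)e^{u'}$ and $e^{u'}\le(1+\eps e^m)e^{\varphi'}$. So by (iii) and \eqref{eq:G1} there is an open set $W\supset E$, with $u$ defined near $\overline W$, such that
\begin{equation}\label{eq:W}
u'\le G_k\ \text{ on }\overline W,\qquad u'-\eta_k\le\varphi'\le u'+\eta_k\ \text{ on }V\cap\overline W .
\end{equation}
If $E=\emptyset$, take $W=\emptyset$.

Apply Lemma~\ref{lem:envelope} to $G_k$, $h_k$ and $\varphi'$. It gives $\varphi'\le g$ on $V\setminus W$, $\chi_k(G_k)\le g$ on $K_k$, and, by \eqref{eq:W}, $u'-\eta_k\le g$ on $\partial W$. These three sets are compact subsets of $\Omega$. By (F3) there is $\psi\in\mathcal F$ with
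\[
\psi>\varphi'-\eta_k\ \text{ on }V\setminus W,\qquad\psi>\chi_k(G_k)-\eta_k\ \text{ on }K_k,\qquad\psi>u'-2\eta_k\ \text{ on }\partial W .
\]
Let $\psi'\ge\psi$ be the gluing of $u'-2\eta_k$ and $\psi$ over $W$. By \eqref{eq:W},
\[
\psi'\le G_k\ \text{ on }X,\qquad\varphi-3\eta_k\le\psi'\le h_k\ \text{ on }V,\qquad\psi'\ge u-2\eta_k\ \text{ on }W .
\]
If $E=\emptyset$, put $G_{k+1}:=\psi+3\eta_k$. If $E\ne\emptyset$, then $\psi'$ need not be continuous on $\Omega$, and we pass to an envelope. Since $\psi'$ is usc, it is a decreasing limit of continuous functions on $X$, and one of them, say $a$, satisfies $a\le h_k+\eta_k$ on $V$. Put
\[
a_{k+1}:=\min\{a,a_k\}+3\eta_k,\qquad G_{k+1}:=P(a_{k+1}).
\]
Then $G_{k+1}\in\mathcal C$ by Lemma~\ref{lem:P}, and $G_{k+1}\ge\psi'+3\eta_k$. In both cases \eqref{eq:G2}, \eqref{eq:G3} hold, and so does \eqref{eq:G1} for $k+1$.

\emph{Step 3: the limit.} By \eqref{eq:G2}, the sequence $G_k+6\eta_k$ decreases to a $\theta$-psh function $\Phi_0$. By \eqref{eq:G1} and \eqref{eq:G2}, $\Phi_0|_V=\varphi$. On $L_k$ we have $0\le G_{j+1}-G_j\le3\eta_j$ for $j\ge k$. So $\Phi_0$ is finite and continuous on $\Omega\setminus V$.

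By \eqref{eq:G3} and induction, $\Phi_0\ge\min\{G_k,\hat\varphi\}$ on $K_k$. Let $\varphi$ be continuous at $p\in V\cap\Omega$, and take $k$ with $p$ interior to $K_k$. Then
\[
\liminf_{x\to p}\Phi_0(x)\ge\min\{G_k(p),\varphi(p)\}=\varphi(p).
\]
As $\Phi_0$ is usc, it is continuous at $p$.

\emph{Step 4: smoothing.} Put $\Phi_1:=\log(e^{\Phi_0}+e^{\rho+F})$. It is $\theta$-psh, equals $\Phi_0$ on $V\cup E$, and has the same continuity properties. By (F2), \eqref{eq:setting} and \eqref{eq:F}, it is strictly $\theta$-psh on $\Omega\setminus V$.

Apply Theorem~\ref{thm:rich} to $\Phi_1$ on $Y:=X_{\rm reg}\setminus(V\cup E)$, with $\lambda:=d(\cdot,X\setminus Y)$. Extend the result by $\Phi_1$ outside $Y$, and call it $\Phi$. For $\delta>0$, the function $\max\{\Phi,\Phi_1+\delta\}$ equals $\Phi_1+\delta$ near $X\setminus Y$, so it is $\theta$-psh on $X$. It decreases to $\Phi$ as $\delta\to0$. Hence $\Phi$ is $\theta$-psh, and it has all the stated properties.
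\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Part (a) is condition (iii) with $u\equiv-\infty$. In (b) necessity is trivial. Conversely, let $\varphi\le\sigma|_V$ with $\sigma\in\PSH(X,\theta-2\delta\omega)$, $\sigma\not\equiv-\infty$ and $0<\delta\le\eps$. Put $\theta':=\theta-\delta\omega$. Then $\sigma$ is a K\"ahler potential for $\theta'$, so $\sigma=-\infty$ on the locus $E'$ attached to $\theta'$. For small $t>0$ the function $(1-t)\sigma$ is $\theta'$-psh, whence
\[
\varphi\le\sigma\le v_{\theta'}+t\sigma+C\quad\text{on }V.
\]
Since $\sigma$ is usc and equals $-\infty$ on $E'$, part (a) applies to $\theta'$. Theorem~\ref{thm:main} gives a $\theta'$-psh extension which is finite outside $V\cup E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}(b)]
Choose the covering so that Proposition~\ref{prop:local} gives an extension $u_i$ near each $\overline{U_i}$ that meets $V$. Put $u_i=0$ on the other sets. On overlaps, $u_i-u_k$ is H\"older and vanishes on $V$. By the \L ojasiewicz inequality it is $O(|f_k|^\beta)$ for small $\beta>0$. So Lemma~\ref{lem:patch} applies with $M=M_0$ and $\beta$ small. The function $e^{M\Phi}$ is H\"older and positive on the compact space $X$, so $\Phi$ is H\"older.
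\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We may assume $\varphi\not\equiv-\infty$.

(b) Add a constant to $\varphi$ so that $\|e^{M\varphi}\|_{C^\alpha(V)}=1$. Choose the covering so that each $\overline{U_i}$ meeting $V$ lies in a small coordinate polydisc with $V=\{w=0\}$. There take $f_i=w$ and the function $u_i$ of Lemma~\ref{lem:smooth}. Put $u_i=0$ on the other sets. For $x\in U_i\cap U_k$, the projections of $x$ to $V$ in the two charts are within $C|f_k(x)|$ of each other. So the hypotheses of Lemma~\ref{lem:patch} hold with $\beta=\alpha$ and a constant $Q$ independent of $\varphi$. This gives the estimate. If $\varphi\in C^\alpha(V)$, then $e^{M\Phi}$ is positive, so $\Phi\in C^\alpha(X)$.

(a) We work in setting (B). Normalize $\max_V\varphi=0$ and let $Z:=\{\varphi=0\}$, a compact subset of $V$. Let $\mathcal G$ be the set of $G\in\mathcal C$ such that $G\le0$, $G=0$ on a neighborhood of $Z$ in $X$, and $G\ge(1-t)\varphi$ on $V$ for some $t\in(0,1)$. Then $G_0:=0\in\mathcal G$. We claim that for $G_k\in\mathcal G$ there is $G_{k+1}\in\mathcal G$ with
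\[
\chi_k(G_k)-2^{-k}\le G_{k+1}\le G_k\ \text{ on }X,\qquad G_{k+1}\le h_k\ \text{ on }V,
\]
where we take $K_k=X$. Granting this, $\Phi:=\lim G_k$ is a nonpositive extension of $\varphi$. It is continuous off $V$ and satisfies $\Phi\ge\min\{G_k,\hat\varphi\}-2^{1-k}$ for all $k$. As in Step 3 above, it is continuous if $\varphi$ is.

To prove the claim, take $t$ so small that $(1-t)\varphi\le\min\{G_k,h_k\}$. Apply Lemma~\ref{lem:envelope} to $G_k$, $h_k$ and $(1-t)\varphi$. We first show that for each $p\in Z$ some member of $\mathcal F$ vanishes near $p$.

Choose coordinates $x=(z,w)$ centered at $p$ with $V=\{w=0\}$ and $\omega(p)=\omega_0$. Put $\kappa:=t/3$. Take a ball $B$ about $p$ so small that, near $\overline B$, we have $(1-\kappa)\omega_0\le\omega\le(1+\kappa)\omega_0$, $G_k=0$, and $h_k>0$ on $V$. The function
\[
b(x):=(1-t)\varphi(z,0)-\kappa|x|^2
\]
satisfies $b\le0=b(0)$ and
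\[
\ddc b\ge-\big((1-t)(1+\kappa)+\kappa\big)\omega_0\ge-(1-\kappa)\omega_0 .
\]
On $\partial B$ we have $b<g$, because $g\ge(1-t)\varphi$ on $V$ and $g=0$ off $V$. By (F3), $b<\psi$ on $\partial B$ for some $\psi\in\mathcal F$.

For small $\delta>0$ put $b_\delta(x):=\max_{|y|\le\delta}b(x+y)$. This function is usc and satisfies $\ddc b_\delta\ge-(1-\kappa)\omega_0\ge-\omega$. It is also lower semicontinuous: a ball is not thin at its boundary points, so the maximum equals the supremum over the open ball. Moreover $b_\delta\le0$, $b_\delta=0$ near $p$, and $b_\delta<\psi$ on $\partial B$ if $\delta$ is small. The gluing of $b_\delta$ and $\psi$ over $B$ lies in $\mathcal F$ and vanishes near $p$.

By compactness, some $\psi_1\in\mathcal F$ vanishes on an open set $N\supset Z$. On $V\setminus N$ we have $\varphi<0$, hence $(1-\frac t2)\varphi<g$. Also $\chi_k(G_k)\le g$ on $X$. By (F3) there is $\psi_2\in\mathcal F$ with $\psi_2>(1-\frac t2)\varphi$ on $V\setminus N$ and $\psi_2>\chi_k(G_k)-2^{-k}$ on $X$. Then $G_{k+1}:=\max\{\psi_1,\psi_2\}$ proves the claim.
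\end{proof}

\section{Sharpness of the main theorems}

We write $\omega_{FS}=\ddc\log(1+|x|^2)$ in affine coordinates.

\begin{exa}\label{ex:big}
Let $\pi\colon X\to\mathbb P^2$ be the blow-up of the node of a nodal cubic, let $V\simeq\mathbb P^1$ be the strict transform of the cubic, and let $\theta=\pi^*\omega_{FS}$. Then $v_\theta=0$, $E$ is the exceptional curve, and $V\cap E$ consists of two points $p,q$. The form $\theta|_V$ is K\"ahler, so there is a smooth strictly $\theta$-psh function $\varphi$ on $V$ with $\varphi(p)\ne\varphi(q)$. It extends near $p$ and near $q$, by local retractions. It does not extend to $X$, because $\theta|_E=0$ forces $\theta$-psh functions to be constant on $E$.

So in Theorem~\ref{thm:main} one cannot replace a neighborhood of $E$ by a neighborhood of $V\cap E$, nor ``every $\eps$'' by ``some $\eps$''.
\end{exa}

\begin{exa}\label{ex:C1}
Let $X=\mathbb P^3$, with affine coordinates $(z_1,z_2,w)$, and let $V$ be the plane $w=0$. Let $\varphi$ be a regularized maximum of $-\log(1+|z|^2)$ and $-1$. It is smooth and $\omega_{FS}$-psh on $V$, and equals $-\log(1+|z|^2)$ on a ball $U$ about $0$. Choose a real $(1,1)$-form $\sigma$ in the variables $z$, compactly supported in $U$, with $d\sigma\ne0$. Choose a cut-off function $\chi(w)$ equal to $1$ near $0$. For small $\eps>0$,
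\[
\omega:=\omega_{FS}+\eps\chi(w)(\Real w)\,\sigma
\]
is a Hermitian metric with $\omega|_V=\omega_{FS}|_V$.

Suppose $\Phi$ is a continuously differentiable $\omega$-psh extension of $\varphi$, and put $\Psi:=\Phi+\log(1+|z|^2+|w|^2)$. Then $\Psi(\cdot,0)=0$ on $U$, and for small real $s$
\[
\ddc_z\Psi(\cdot,s)+\eps s\,\sigma\ge0\quad\text{on }U.
\]
Divide by $|s|$ and let $s\to0$ from both sides. With $a:=\partial_s\Psi(\cdot,0)$, we get $\ddc a+\eps\sigma=0$ on $U$. This contradicts $d\sigma\neq0$.
\end{exa}

\begin{exa}\label{ex:lines}
Let $V\subset\mathbb P^2$ be the union of the lines $z_1=0$, $z_2=0$ and $z_1=z_2$. Let $\varphi=0$ on the first two. On the third, let $\varphi$ be a smooth $\omega_{FS}$-psh function equal to $c\Real z_1$ near $0$, with $c>0$ small. Then $\varphi$ is Lipschitz and $\omega_{FS}$-psh on $V$.

Suppose $\Phi$ is a Lipschitz $\omega_{FS}$-psh extension. Along a sequence $s\to0^+$, the functions $\Phi(sz)/s$ converge locally uniformly to a Lipschitz psh function $\Psi$ on $\C^2$. It vanishes on both axes, and $\Psi(z_1,z_1)=c\Real z_1$. For fixed $z_2$, the subharmonic function $\Psi(\cdot,z_2)$ is bounded by $C|z_2|$. So it is constant, equal to $\Psi(0,z_2)=0$. Thus $\Psi\equiv0$, a contradiction.
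\end{exa}

\end{document}
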